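# A short proof of Thumann's vanishing theorem for operad groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thumann proved that, for suitable coefficients, the (co)homology of a planar or symmetric operad group at a split progressive object vanishes in every degree once it vanishes in degree 0. We give a short proof of the full statement. It uses no space or complex for the group to act on, no computation of stabilizers and no spectral sequence. The same proof covers braided operads.

## 1. The theorem

We recall the definitions from [T1, §2] and [T2, §§2–3]. Arrows are composed from right to left.

**The category of an operad.** Let $\mathcal O$ be a planar, symmetric or braided coloured operad. Its category of operators $\mathcal S=\mathcal S(\mathcal O)$ is strict monoidal, and is symmetric or braided when $\mathcal O$ is. The objects are words in the colours, and $U\otimes V$ is the concatenation $UV$.

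By a *symmetry* we mean an identity, a coloured permutation or a coloured braid, according to the type of $\mathcal O$. Symmetries are invertible in $\mathcal S$. An arrow with target $c_1\cdots c_\ell$ is an expression
$$(\theta_1\otimes\cdots\otimes\theta_\ell)\,\sigma, \tag{1}$$
where $\theta_i$ is an operation with output colour $c_i$ and $\sigma$ is a symmetry. Two expressions define the same arrow exactly when they are related by
$$\Bigl(\bigotimes_i(\theta_i\tau_i)\Bigr)\,\sigma=\Bigl(\bigotimes_i\theta_i\Bigr)\,\bigl((\tau_1\otimes\cdots\otimes\tau_\ell)\sigma\bigr) \tag{2}$$
for some symmetries $\tau_i$.

**Operad groups.** Let $\mathcal G$ be the groupoid obtained by inverting all arrows of $\mathcal S$. The operad group at a word $W$ is
$$G_W=\pi_1(\mathcal O,W)=\operatorname{Aut}_{\mathcal G}(W).$$
By the universal property of localization, $\otimes$ extends to $\mathcal G$. The braiding, if there is one, stays natural, because naturality squares can be inverted and composed.

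The operad satisfies the *calculus of fractions* if two conditions hold in $\mathcal S$. First, for any $p,q$ with the same target there are $r,s$ with $pr=qs$. Second, $ap=aq$ implies $pr=qr$ for some $r$. By the classical description of the localization [GZ, Ch. I], we then have:

- **(F1)** Every arrow of $\mathcal G$ has the form $pa^{-1}$ with $p,a$ in $\mathcal S$.
- **(F2)** Parallel arrows $p,q$ of $\mathcal S$ are equal in $\mathcal G$ if and only if $pr=qr$ in $\mathcal S$ for some $r$.

A word $Y$ is *split* if $\mathcal S$ has an arrow $A_0YA_1YA_2\to Y$. A word $X$ is *$Y$-progressive* if, for every arrow $Z\to X$ of $\mathcal S$, there is an arrow $AYB\to Z$ of $\mathcal S$ in which all the letters of $Y$ are inputs of one and the same operation $\theta_j$ of (1). It is *progressive* if it is $X$-progressive.

**Coefficients.** Let $\mathfrak P$ be a property of groups closed under finite direct products, and let $\mathcal M$ assign a $\mathbb ZG$-module $\mathcal MG$ to each group $G$. As in [T1], both are understood to respect isomorphisms. We call $\mathcal M$

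- *$\mathfrak P$-Künneth* if, for $\mathfrak P$-groups $G_1,G_2$ and $n_1,n_2\ge0$, the vanishing of $H_k(G_i,\mathcal MG_i)$ for $k<n_i$ ($i=1,2$) implies that of $H_k(G_1\times G_2,\mathcal M(G_1\times G_2))$ for $k<n_1+n_2$;
- *$\mathfrak P$-inductive* if, for a $\mathfrak P$-subgroup $N$ of any group $G$, $H_k(N,\mathcal MN)=0$ implies $H_k(N,\mathcal MG)=0$.

**Theorem.** *Let $\mathcal O$ be a planar, symmetric or braided operad satisfying the calculus of fractions, and let $\mathcal M$ be $\mathfrak P$-Künneth and $\mathfrak P$-inductive. Let $Y$ be split and let $X$ be $Y$-progressive. Put $\Gamma=G_X$ and $\Upsilon=G_Y$, and suppose that $\Upsilon$ has $\mathfrak P$. Then*
$$H_0(\Upsilon,\mathcal M\Upsilon)=0\quad\Longrightarrow\quad H_k(\Gamma,\mathcal M\Gamma)=0\ \text{ for all }k\ge0.$$
*The same holds with cohomology in place of homology throughout.*

For planar and symmetric operads, the case $Y=X$ is Thumann's main theorem [T1, Theorem 2.5]. The case of general $Y$ is its strengthening in [T1, Remark 2.6].

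## 2. Earlier work and what is new

To my knowledge, Thumann's is the only previous proof of his full statement. It follows the strategy of Sauer and Thumann [ST] for groups acting on ultrametric spaces. An operad group comes with no such space, so Thumann develops a substitute from marked arrows, semi-partitions and multiballs. He constructs an action on these, computes stabilizers and proves that a poset of partitions is contractible. He then applies the Hochschild–Serre and equivariant spectral sequences.

Fournier-Facio, Wu and Zaremsky [FWZ, Theorem 7.13] recently simplified the method of [ST] and obtained a general criterion for $\ell^2$-invisibility. Their criterion concerns von Neumann algebra coefficients and assumes an action on a space. Its proof again uses a complex and the equivariant spectral sequence.

The new point here is that none of these constructions is needed. The obvious product subgroups of $\Gamma$ form a family that is closed under conjugation, and clearing denominators shows that it is directed downwards. Vanishing passes from such a family to the whole group by dimension shifting. This proves the theorem, including the braided case, which Thumann's theorem does not cover. Section 5 shows that progressiveness is redundant for planar operads, and that the method also gives the criterion of [FWZ] for homeomorphism groups in a few lines.

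The ingredients have the following sources.

- Families of this kind are Kropholler's *admissible families*. The cohomological half of Lemma 1 follows from his spectral sequence [K, Theorem A], which he used to reprove $H^*(F,\mathbb ZF)=0$ for Thompson's group $F$.
- We prove Lemma 1 directly, using a standard observation from torsion theory: injective hulls of torsion-free modules are torsion-free [S, Ch. VI].
- Bader, Furman and Sauer [BFS] combined dimension shifting with product subgroups to compute the $\ell^2$-Betti numbers of $F$ and $T$, following a remark of Monod.
- Our product subgroups appear as stabilizers in [T1, Proposition 3.8], although we do not use this. Lemma 2(a) is [T1, Lemma 3.9], and we include its short proof.

The proof relies only on (F1), (F2) and textbook homological algebra.

## 3. Two lemmas

A nonempty family $\mathcal F$ of subgroups of a group $G$ is *admissible* if it is closed under conjugation and the intersection of any two members contains a member. For example, a single normal subgroup forms an admissible family.

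**Lemma 1.** *Let $\mathcal F$ be an admissible family in $G$, let $M$ be a $\mathbb ZG$-module, and let $n\ge0$. If $H^k(L,M)=0$ for all $L\in\mathcal F$ and $k<n$, then $H^k(G,M)=0$ for all $k<n$. The same holds for homology.*

*Proof.* We use induction on $n$, for all $M$ at once. The case $n=0$ is vacuous. Let $n\ge1$, and let $E$ be an injective hull of $M$. Thus $E\supseteq M$ is an injective $\mathbb ZG$-module, and every nonzero submodule of $E$ meets $M$ nontrivially.

The union $T=\bigcup_{L\in\mathcal F}E^L$ of fixed-point sets is closed under addition because $\mathcal F$ is directed. It is $G$-invariant because $\mathcal F$ is closed under conjugation. So $T$ is a submodule. Since $T\cap M=\bigcup_L M^L=0$, we get $T=0$.

Hence $E^K=0$ for every $K\in\mathcal F\cup\{G\}$. Restriction to a subgroup preserves injectivity, so $H^k(K,E)=0$ for all $k\ge0$. The long exact sequence gives
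$$H^0(K,M)=0,\qquad H^{k+1}(K,M)\cong H^k(K,E/M)\quad(k\ge0).$$
Taking $K\in\mathcal F$ shows that $E/M$ satisfies the hypothesis with $n-1$ in place of $n$. Taking $K=G$ then completes the induction.

For homology, apply this to $M^\vee=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. The functor $(-)^\vee$ is exact, so tensor–Hom adjunction gives $H^k(K,M^\vee)\cong H_k(K,M)^\vee$. Finally, an abelian group $A$ is zero if and only if $A^\vee$ is zero. ∎

For words $W_1,\dots,W_m$, the tensor product is a homomorphism
$$G_{W_1}\times\cdots\times G_{W_m}\longrightarrow G_{W_1\cdots W_m}. \tag{3}$$
Denote its image by $G_{W_1}\otimes\cdots\otimes G_{W_m}$. For a word $Z$ with letters $c_1,\dots,c_\ell$, put
$$D(Z)=G_{c_1}\otimes\cdots\otimes G_{c_\ell}\le G_Z .$$

**Lemma 2.** *Assume the calculus of fractions.*

*(a) The homomorphism (3) is injective.*

*(b) If $a\colon Z\to W_1\cdots W_m$ is an arrow of $\mathcal S$, then $aD(Z)a^{-1}\le G_{W_1}\otimes\cdots\otimes G_{W_m}$.*

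*Proof.* Grouping the operations in (1) shows that any arrow of $\mathcal S$ into a concatenation $U_1\cdots U_m$ has the form $(r_1\otimes\cdots\otimes r_m)\sigma$, where $r_i$ has target $U_i$ and $\sigma$ is a symmetry.

(a) Suppose $\bigotimes g_i=1$, and write $g_i=p_ia_i^{-1}$ by (F1). Then $\bigotimes p_i=\bigotimes a_i$ in $\mathcal G$. By (F2), $(\bigotimes p_i)r=(\bigotimes a_i)r$ in $\mathcal S$ for some $r=(\bigotimes r_i)\sigma$. Cancelling $\sigma$ gives $\bigotimes p_ir_i=\bigotimes a_ir_i$ in $\mathcal S$.

The relation (2) between the two sides restricts to each of the $m$ factors, because a juxtaposition of permutations or braids of given sizes determines each of them. Thus $p_ir_i=a_ir_i$, and $g_i=1$ for all $i$.

(b) Write $a=(\bigotimes a_i)\sigma$ with $a_i\colon Z_i\to W_i$. By naturality of the braiding, conjugation by $\sigma$ only reorders the factors of $D(Z)$. Hence
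$$\sigma D(Z)\sigma^{-1}=D(Z_1\cdots Z_m)\le G_{Z_1}\otimes\cdots\otimes G_{Z_m}.$$
Conjugation by $\bigotimes a_i$ carries the last group onto $G_{W_1}\otimes\cdots\otimes G_{W_m}$. ∎

## 4. Proof of the theorem

If $Y$ is empty, then $\Upsilon=1$ and inductivity gives $\mathcal M\Gamma=0$. So assume that $Y$ is nonempty. Fix $n\ge1$, and let $\mathcal F$ be the family of all subgroups
$$\varphi\,(G_{W_1}\otimes\cdots\otimes G_{W_m})\,\varphi^{-1}\le\Gamma,$$
where $\varphi\colon W_1\cdots W_m\to X$ is an arrow of $\mathcal G$ and at least $n$ of the words $W_i$ equal $Y$.

**Step 1. For every arrow $p\colon Z\to X$ of $\mathcal S$, the group $pD(Z)p^{-1}$ contains a member of $\mathcal F$.**

Since $X$ is $Y$-progressive, some letter $c_j$ of $Z$ is the output of an operation that has all the letters of $Y$ among its inputs. In the planar case these inputs are consecutive and in order. In the other cases we make them so by precomposing with a symmetry. This gives an arrow $AYB\to c_j$. Splitting a copy of $Y$ a total of $n-1$ times gives an arrow
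$$u\colon A_0YA_1\cdots YA_n\to c_j .$$
Replace the factor $G_{c_j}$ of $D(Z)$ by its subgroup
$$u\,(G_{A_0}\otimes G_Y\otimes G_{A_1}\otimes\cdots\otimes G_Y\otimes G_{A_n})\,u^{-1},$$
and conjugate by $p$. The result lies in $pD(Z)p^{-1}$ and is a member of $\mathcal F$, with $\varphi=p\,(\mathrm{id}\otimes u\otimes\mathrm{id})$.

**Step 2. The family $\mathcal F$ is admissible.**

It is nonempty by Step 1 with $p=\mathrm{id}_X$. It is closed under conjugation, since conjugating by $\gamma\in\Gamma$ replaces $\varphi$ by $\gamma\varphi$.

Let $L,L'\in\mathcal F$ be defined by $\varphi$ and $\varphi'$. By (F1), write $\varphi=qa^{-1}$ and $\varphi'=q'a'^{-1}$. Choose $r,r'$ in $\mathcal S$ with $qr=q'r'$, and call this arrow $p\colon Z\to X$. Then
$$p=\varphi\,(ar)=\varphi'\,(a'r').$$
Lemma 2(b), applied to $ar$ and to $a'r'$, gives $pD(Z)p^{-1}\le L\cap L'$. By Step 1, $L\cap L'$ contains a member of $\mathcal F$.

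**Step 3. Vanishing.**

Let $L\in\mathcal F$. By Lemma 2(a), $L$ has a direct factor $N\cong\Upsilon^n$. All finite powers of $\Upsilon$ have $\mathfrak P$. For all $k<n$ we obtain in turn
$$\begin{aligned}
H_k(N,\mathcal MN)&=0&&\text{by the Künneth property, used $n-1$ times,}\\
H_k(N,\mathcal M\Gamma)&=0&&\text{by inductivity,}\\
H_k(L,\mathcal M\Gamma)&=0&&\text{by Lemma 1 for the family $\{N\}$ in $L$,}\\
H_k(\Gamma,\mathcal M\Gamma)&=0&&\text{by Lemma 1 for the family $\mathcal F$ in $\Gamma$.}
\end{aligned}$$
The same four lines hold in cohomology. Since $n$ was arbitrary, the theorem follows. ∎

## 5. Two by-products

Neither of the following is needed for the proof above.

**Proposition 3.** *If $\mathcal O$ is planar and $X=Y$ is split, the theorem holds without assuming that $X$ is progressive.*

*Proof.* Progressiveness was used only in Step 1, where an arrow $AXB\to c_j$ of $\mathcal G$ suffices. Let $p\colon c_1\cdots c_\ell\to X$ be an arrow of $\mathcal S$. We may assume $\ell\ge1$, since otherwise $\Gamma$ is trivial. Splitting gives an arrow $s\colon A_0XA_1\cdots XA_\ell\to X$. Choose $a,b$ in $\mathcal S$ with $pa=sb$, and let $W$ be their common source.

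By planarity, $a$ cuts $W$ into $\ell$ consecutive subwords $W_j$ with arrows $W_j\to c_j$. Likewise $b$ gives $\ell$ non-overlapping subwords $X_i$ of $W$ with arrows $X_i\to X$. The $\ell-1$ cuts can divide at most $\ell-1$ of the $X_i$. So $W_j=AX_iB$ for some $i,j$, and $c_j\cong AX_iB\cong AXB$ in $\mathcal G$. ∎

The group von Neumann algebra $\mathcal N$ is a Künneth and inductive coefficient system, and $H_0(G,\mathcal NG)=0$ for non-amenable $G$ [L, Lemma 12.11(3), Theorem 6.29, Lemma 6.36]. Our argument therefore also gives the following known result.

**Proposition 4** ([FWZ, Theorem D]). *Let $\Gamma$ be a group of homeomorphisms of a nonempty Hausdorff space $\Omega$. For $U\subseteq\Omega$ open, let $R(U)$ be the subgroup fixing $\Omega\setminus U$ pointwise. If $R(U)$ is non-amenable for all nonempty $U$, then $H_k(\Gamma,\mathcal N\Gamma)=0$ for all $k$.*

*Proof.* Consider the infinite collections $\mathcal U$ of pairwise disjoint nonempty open sets with dense union. They exist because $\Omega$ is infinite and Hausdorff, and $\Gamma$ permutes them. Any two have a common refinement of the same kind, formed by the nonempty pairwise intersections. So the subgroups $\bigoplus_{U\in\mathcal U}R(U)$ form an admissible family. For every $n$, each of them has a direct factor that is a product of $n$ non-amenable groups. Now apply the four lines of Step 3. ∎

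## References

[BFS] U. Bader, A. Furman, R. Sauer, *Weak notions of normality and vanishing up to rank in $L^2$-cohomology*, Int. Math. Res. Not. (2014); arXiv:1206.4793.

[FWZ] F. Fournier-Facio, X. Wu, M. C. B. Zaremsky, *Abstract twisted Brin–Thompson groups*, arXiv:2603.24687 (2026).

[GZ] P. Gabriel, M. Zisman, *Calculus of Fractions and Homotopy Theory*, Springer, 1967.

[K] P. H. Kropholler, *A generalization of the Lyndon–Hochschild–Serre spectral sequence with applications to group cohomology and decompositions of groups*, J. Group Theory 9 (2006); arXiv:math/0503514.

[L] W. Lück, *$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory*, Springer, 2002.

[S] B. Stenström, *Rings of Quotients*, Springer, 1975.

[ST] R. Sauer, W. Thumann, *$L^2$-invisibility and a class of local similarity groups*, Compos. Math. 150 (2014); arXiv:1304.6843.

[T1] W. Thumann, *$L^2$-invisibility of symmetric operad groups*, Algebr. Geom. Topol. 16 (2016), 2229–2255; arXiv:1407.7450. Numbering follows the arXiv version.

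[T2] W. Thumann, *Operad groups and their finiteness properties*, Adv. Math. 307 (2017); arXiv:1409.1085.
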